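\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,lmodern,microtype}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\SetAlFnt{\small}
\DontPrintSemicolon

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\OPT}{\mathsf{OPT}}
\DeclareMathOperator{\Bin}{\mathsf{Bin}}
\DeclareMathOperator{\spa}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Short Proofs for Secretary Problems with Ordinal Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soto and Valdevenito determined how much a secretary algorithm gains from
asking ordinal questions about elements that have not yet arrived. We give a
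shorter, self-contained proof of their classification, with the same constants
and in the same models.

For a single choice, the optimal ratios in the sample-based models and in
random order with one query come from one lemma on geometric averages. For
matroids, the optimal ratios $1/e$ with one complete query and $1/2$ with
unlimited complete queries come from one observation: an optimal element
competes only with the elements outside the span of those heavier than it, and
against these the rank-one argument applies.
\end{abstract}

\section{Introduction}

The Single-Choice Secretary Problem asks for the heaviest of $n$ candidates,
who are presented in random order and must each be accepted or rejected on the
spot. The best success probability that can be guaranteed for every $n$ is
$1/e$~\cite{Lindley,Dynkin}. In the Matroid Secretary Problem~\cite{BIKK}, any
independent set of a matroid may be accepted. An algorithm is
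\emph{$\alpha$-probability-competitive}~\cite{STV} if each element of the
maximum-weight base is accepted with probability at least $\alpha$.

In random order, Singla~\cite{Singla} recently obtained $\alpha=1/4$ for all
matroids and Huang~\cite{Huang} obtained $\alpha=1/e$; see also the merged
account~\cite{ABHHMS}. We do not use these results. The matroid theorems below
either allow an adversarial order after a random sample, as in~\cite{AKW}, or
exceed $1/e$.

\paragraph{Query model.}
Soto and Valdevenito~\cite{SV} let the algorithm consult an oracle between
arrivals. For a single choice, the oracle counts the unseen elements that beat
everything seen so far. For matroids, a \emph{simple query} (SQ) lists the
unseen elements that would enter the current optimum, and a \emph{complete
query} (CQ) compares every unseen element with every element of that optimum.
They consider random order (RO), adversarial order (AO), and a random sample
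followed by an order chosen by an online or an offline adversary (SBOnAO and
SBOffAO).

\subsection{Our results}

The main result of~\cite{SV} is the following classification, which is stated
there one model at a time. We prove all of it, quoting only the classical value
for RO without queries.

\begin{theorem}[Soto and Valdevenito]\label{theo:main}
The optimal ratios are as given in Tables~\ref{tab:single}
and~\ref{tab:matroid}. Here
\[
\gamma:=\max_{0<p\le1}\ \sum_{r\ge1}p(1-p)^r q_r=0.4477\ldots,
\]
where $q_r$ is the value of the classical secretary problem with $r$ candidates.
\end{theorem}

\begin{table}[h!]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
 & No Queries & 1 Query Round & Unlimited Query Rounds\\ \hline
RO      & $=1/e$ & $=\gamma$ & $=1/2$\\ \hline
SBOffAO & $=1/4$ & $\ge 1/e$ & $=(20\sqrt{10}-29)/81$\\ \hline
SBOnAO  & $=1/4$ & $=1/e$    & $=1/e$\\ \hline
AO      & $=1/n$ & $=1/n$    & $=1/n$\\ \hline
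\end{tabular}
\caption{Single choice. The exact value for SBOffAO with one query is open, as
in~\cite{SV}.}
\label{tab:single}
\end{table}

\begin{table}[h!]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
 & 1SQ & 1CQ & $\infty$CQ\\ \hline
RO      & $\ge1/4$ & $\ge1/e$ & $=1/2$\\ \hline
SBOffAO & $\ge1/4$ & $\ge1/e$ & $\ge1/e$\\ \hline
SBOnAO  & $\ge1/4$ & $=1/e$   & $=1/e$\\ \hline
AO      & $=1/n$   & $=1/n$   & $=1/n$\\ \hline
\end{tabular}
\caption{Probability-competitive ratios for matroids.}
\label{tab:matroid}
\end{table}

Our proof differs from that of~\cite{SV} in three main ways.
\begin{enumerate}
\item For one complete query, the proof in~\cite{SV} inserts the sample optimum
into a greedy scan, defines a blocking set that depends on the sample, and
computes the conditional law of its size. We use plain greedy and a set of
\emph{rivals} that depends only on the instance. The analysis is then the
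rank-one calculation with uniform arrival times, which goes back to
Bruss~\cite{Bruss}. The same rivals give the ratio $1/2$ for unlimited queries.
\item For one query in random order, the upper bound in~\cite{SV} takes three
lemmas and repeatedly modifies a strategy tree. We observe instead that an
optimal rule accepts every record after some time, so postponing the query past
that time cannot change its answer.
\item One lemma replaces the separate series estimates and limit arguments of
the single-choice models. For the offline adversary, we also replace a
three-parameter optimization by a split of one event into three parts.
\end{enumerate}

The hard arrival orders are those of~\cite{SV}, and the algorithms are theirs or
simplified versions of theirs. For earlier upper bounds with a sample and an
adversarial order, see~\cite{CCFOT,KNR}. The bound for one simple query uses the
symmetry argument of Jaillet, Soto, and Zenklusen~\cite{JSZ} (see
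also~\cite[Section~3.1]{BLSV}). We apply that argument directly,
whereas~\cite{SV} reduces to their theorem.

\section{Single-choice problems with ordinal queries}

\subsection{Models: Arrival Order and Query Rounds}

Let $E=\{x^1,\dots,x^n\}$ with $w(x^1)>\dots>w(x^n)>0$. An algorithm knows $n$,
can compare the elements it has seen, and learns nothing from their names. It
\emph{wins} if it accepts $x^1$. An arrival is a \emph{record} if it is heavier
than every element seen before. A query, made between arrivals, returns the
number of unseen elements heavier than every seen element.

In RO the order is uniformly random, and in AO it is fixed by an adversary. In
the sample-based models the algorithm picks a size $s$, possibly at random, and
sees a uniformly random $s$-subset $S$, none of whose elements may be accepted.
The other elements then arrive. In SBOnAO the adversary orders them knowing $S$.
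In SBOffAO they follow a \emph{preliminary order} of $E$, fixed before $s$ and
$S$ are drawn. No adversary sees the algorithm's coins. A guarantee for SBOnAO
thus holds for SBOffAO, and also for RO with the first $s$ arrivals as the
sample.

A constant ratio must be guaranteed for every $n$. To prove an upper bound, we
let the adversary randomize and, by averaging, fix the algorithm's coins,
including $s$.

Throughout, $R$ is the response to a query made right after the sample. For
$k\le n$, we have $R\ge k$ exactly when $x^1,\dots,x^k\notin S$. A
\emph{profile} is a sequence $1\ge c_1\ge c_2\ge\dots\ge0$. We set $c_0:=0$ and
$c_\infty:=\lim c_r$. If $G$ is geometric with $\PP[G\ge k]=(1-p)^k$, define
\[
\Phi_c(p):=\EE[c_G]=\sum_{r\ge1}p(1-p)^rc_r\quad(0<p\le1),
\qquad \Phi_c(0):=c_\infty .
\]
The polynomial $\EE[c_{\min(G,K)}]$ is within $c_K-c_\infty$ of $\Phi_c(p)$.
Hence $\Phi_c$ is continuous and attains its maximum.

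\begin{lemma}\label{lem:profile}
Let $c$ be a profile.
\begin{enumerate}
\item[(a)] If $s\sim\Bin(n,p)$, then $\EE[c_R]\ge\Phi_c(p)$.
\item[(b)] For fixed $s$, we have $\EE[c_R]\le\max\Phi_c+o(1)$ as $n\to\infty$,
uniformly in $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), elements are sampled independently, so $R$ has the law of $\min(G,n)$.
For (b), put $p=s/n$ and fix $K$. For $k\le K$, we have
$\PP[R\ge k]=\prod_{i=0}^{k-1}\bigl(1-\frac{s}{n-i}\bigr)=(1-p)^k+o(1)$
uniformly in $s$. Therefore
\[
\EE[c_R]\le\EE[c_{\min(R,K)}]=\EE[c_{\min(G,K)}]+o(1)
\le\Phi_c(p)+(c_K-c_\infty)+o(1).
\]
Now let $K\to\infty$.
\end{proof}

\subsection{Adversarial Order}

For $1\le J\le k$, the \emph{$(k,J)$-staircase} is the sequence
$x^k,x^{k-1},\dots,x^{k-J+2},x^1$ of length $J$.

\begin{lemma}\label{lem:stair}
Fix a sample, possibly empty, that avoids $x^1,\dots,x^k$. If the arrivals begin
with the $(k,J)$-staircase for a uniform $J\in[k]$, then no algorithm wins with
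probability above $1/k$, however many queries it makes.
\end{lemma}

\begin{proof}
Every step of the staircase is a record, and the response after step $j<J$ is
$k-j$. So what the algorithm knows when deciding on step $j$ is the same for all
$J\ge j$. With its coins fixed, it stops at step $J$ for at most one value
of $J$.
\end{proof}

Taking $k=n$ gives the upper bound $1/n$ for AO. Accepting at a uniformly random
position attains it.

\subsection{Sample-Based Online Adversarial Order}

\begin{algorithm}[H]
sample $s\sim\Bin(n,1/e)$ elements and query to obtain $R$\;
if $R>0$, draw $i\in[R]$ uniformly and accept the $i$-th arrival heavier than
the sample\;
\caption{Uniform Guess}\label{alg:guess}
\end{algorithm}

\begin{theorem}\label{theo:on}
In SBOnAO with one query or with unlimited queries, the optimal ratio is $1/e$,
and Algorithm~\ref{alg:guess} attains it.
\end{theorem}

\begin{proof}
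Let $c_r=1/r$. Then $\Phi_c(p)=p\ln(1/p)$, whose maximum is $\Phi_c(1/e)=1/e$.

\textbf{Lower bound.} Given $S$, the algorithm wins with probability $c_R$.
Apply Lemma~\ref{lem:profile}(a).

\textbf{Optimality.} The adversary knows $R$, so Lemma~\ref{lem:stair} with
$k=R$ holds every algorithm to $c_R$. Apply Lemma~\ref{lem:profile}(b).
\end{proof}

\subsection{Sample-Based Offline Adversarial Order}

\subsubsection{No Queries}

\begin{theorem}
Without queries, the optimal ratio in both sample-based models is $1/4$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:profile} to $c=(1,0,0,\dots)$, for which
$\EE[c_R]=\PP[R=1]$ and $\Phi_c(p)=p(1-p)$.

\textbf{Lower bound.} Sample $s\sim\Bin(n,1/2)$ elements and accept the next
record. This wins whenever $R=1$.

\textbf{Optimality.} Let the preliminary order begin with
$x^L,x^{L-1},\dots,x^1$, where $L\in[n]$ is uniform. Let $P\subseteq[L]$ be the
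set of sampled positions in this prefix. Winning requires $L>\max P$, where
$\max\emptyset=0$. The arrival from position $i\in[L]\setminus P$ beats all
earlier arrivals and all but $|\{j\in P:j>i\}|$ sampled elements. Given $P$,
these observations do not depend on $L$. So for each value of $P$, a
deterministic algorithm wins for at most one value of $L$.

A pair $(L,P)$ has probability $\frac1n\binom{n-L}{s-|P|}/\binom ns$, which is
nonincreasing in $L$. The winning probability is therefore at most
$\PP[L=1+\max P]$. This event implies $L=1$ or $R=1$, so it has probability at
most $1/n+\PP[R=1]\le1/4+o(1)$.
\end{proof}

\subsubsection{One Query Round}

Algorithm~\ref{alg:guess} gives the entry $\ge1/e$ of Table~\ref{tab:single}.
For completeness, we also derive the two partial upper bounds of~\cite{SV},
which Theorem~\ref{theo:main} does not need.

\begin{proposition}
In SBOffAO, an algorithm whose only query follows the sample immediately has
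ratio below $0.3787$. If, in addition, it observes only the arrivals heavier
than the sample, then its ratio is at most $1/e$.
\end{proposition}

\begin{proof}
Choose a random $A\subseteq\{2,\dots,n\}$. Begin the preliminary order with the
elements $x^i$, $i\in A$, in increasing weight, followed by $x^1$. When
$R=r\ge1$, the element $x^1$ is record number $J_r:=1+|A\cap[r]|$ after the
sample.

For the second claim, draw independent uniform $t_1,\dots,t_n\in[0,1]$ and put
$A=\{i:t_i<t_1\}$. Then $J_r$ is uniform on $[r]$, and only records are observed
before $x^1$. The algorithm is thus held to the profile $c_r=1/r$, and
Lemma~\ref{lem:profile}(b) applies.

For the first claim, let $A$ be $\emptyset$ or $\{2,3,4\}$ with probability
$1/4$ each, $\{2\}$ or $\{3,4\}$ with probability $1/6$ each, and $\{4\}$ or
$\{2,3\}$ with probability $1/12$ each. If $r\ge3$, only records precede $x^1$,
and $J_r$ is uniform on $[\min(r,4)]$. If $r=2$, the only non-record that can
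precede $x^1$ is $x^4$, which then comes first, and $J_2$ is uniform whether or
not $4\in A$. This gives $c_r=1/\min(r,4)$. With $u=1-p$, we get
$\Phi_c(p)=u-u^2/2-u^3/6-u^4/12$, whose maximum is $0.3786\ldots$.
\end{proof}

\subsubsection{Unlimited Query Rounds}

Let $c=(1,\frac23,\frac13,\frac13,\dots)$ and $u=1-p$. Then
$\Phi_c(p)=u-u^2/3-u^3/3$ has maximum $(20\sqrt{10}-29)/81$ at
$u=(\sqrt{10}-1)/3$. Fix this $u$, and put
\[
a:=pu,\qquad b:=pu^2,\qquad d:=(u^3-b)/3,
\qquad\text{so that}\qquad \Phi_c(p)=a+b+d.
\]
We may assume $n\ge3$, since otherwise a uniform guess wins with probability at
least $1/2$. For $s\sim\Bin(n,p)$, the events $R=1$, $R=2$ and $R\ge3$ have
probabilities $a$, $b$ and $3d+b$. Moreover, $0<d<0.08<pu^3\le\PP[R=3]$.

\begin{algorithm}[H]
sample $s\sim\Bin(n,p)$ elements and query to obtain $R$\;
if $R\le2$, follow Rule 0; if $R=3$, follow it with probability $d/\PP[R=3]$\;
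in all remaining cases, follow Rule 1 or Rule 2, with odds $d:(d+b)$\;
\textbf{Rule 0:} accept the next record\;
\textbf{Rule $i\in\{1,2\}$:} reject and query until the response $r$ is at most
$2$; if $r>0$, accept the $\min(i,r)$-th record from then on\;
\caption{Three Rules}\label{alg:three}
\end{algorithm}

\begin{theorem}
In SBOffAO with unlimited queries, the optimal ratio is $(20\sqrt{10}-29)/81$,
and Algorithm~\ref{alg:three} attains it.
\end{theorem}

\begin{proof}
\textbf{Lower bound.} The event $R\ge3$ is split among Rules 0, 1 and 2 with
probabilities $d$, $d$ and $d+b$. On this event, Rule 0 accepts the earliest of
$x^1,x^2,x^3$, while Rules 1 and 2 stop querying just after rejecting it. The
contributions to the winning probability are as follows.
\begin{center}
\begin{tabular}{|l|c|c|l|}
\hline
Order of $x^1,x^2,x^3$ & $R=1$ & $R=2$ & $R\ge3$\\ \hline
$x^1$ first   & $a$ & $b$ & $d$ (Rule 0)\\
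$x^3,x^1,x^2$ & $a$ & $b$ & $d$ (Rule 1)\\
$x^3,x^2,x^1$ & $a$ & $0$ & $d+b$ (Rule 2)\\
$x^2$ first   & $a$ & $0$ & $2d+b$ (Rules 1 and 2)\\ \hline
\end{tabular}
\end{center}
Every row sums to at least $a+b+d$.

\textbf{Optimality.} Begin the preliminary order with $x^1x^2x^3$, $x^3x^1x^2$
or $x^3x^2x^1$, chosen uniformly. If $R\ge3$, Lemma~\ref{lem:stair} gives the
bound $1/3$. If $R=2$, the first arrival is always a record, and it is $x^1$
with probability $2/3$. Neither accepting nor rejecting it wins with probability
above $2/3$. Thus the algorithm is held to $c_R$, and
Lemma~\ref{lem:profile}(b) applies.
\end{proof}

\subsection{Random Order}

\subsubsection{One Query Round}

The classical values $q_r$ form a profile, because a rule for $r+1$ candidates
can be run on $r$ candidates by inserting a dummy worst candidate at a uniform
position. Thus $\gamma=\max\Phi_q$. The decimal value of $\gamma$ and the
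maximizer $p\approx0.2029$ are computed in~\cite{SV}.

\begin{theorem}
In RO with one query, the optimal ratio is $\gamma$.
\end{theorem}

\begin{proof}
Let \emph{state $j$} mean that $j$ elements have been rejected and the query is
unused, and let $R_j$ be the response it would receive. The relative ranking of
the first $j$ arrivals is independent of the pair formed by their set and the
order of the others. So the optimal winning probability $v_j$ in state $j$ does
not depend on what has been seen.

After a response $r$, the $r$ heaviest elements arrive in uniform relative
order, even given the positions of all other elements. What remains is the
classical problem on $r$ candidates. Hence querying in state $j$ is worth
exactly $Q_j:=\EE[q_{R_j}]$.

\textbf{Lower bound.} Query in state $s\sim\Bin(n,p)$, where $p$ maximizes
$\Phi_q$, and apply Lemma~\ref{lem:profile}(a).

\textbf{Optimality.} While the query is unused, a record at time $j$ is worth
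$j/n$ if accepted and $v_j$ if rejected. The first quantity increases with $j$.
The second does not, since rejecting is always allowed. So there are fixed $t$
and $s$ for which the following rule is optimal: before querying, accept exactly
the records that arrive after time $t$, and query on reaching state $s$. Here
$s$ is the first index with $v_s=Q_s$, which exists because $v_n=Q_n=0$.

If $s\le t$, this rule is worth $Q_s$. If $s>t$, it reaches its query only when
no record arrives at times $t+1,\dots,s$, and then $R_s=R_t$. An algorithm that
queries in state $t$ can therefore imitate it, so it is worth at most $Q_t$. In
both cases, Lemma~\ref{lem:profile}(b) gives $v_0\le\gamma+o(1)$.
\end{proof}

\subsubsection{Unlimited Query Rounds}

\begin{theorem}\label{theo:half}
In RO with unlimited queries, the optimal ratio is $1/2$ for every $n\ge2$.
\end{theorem}

\begin{proof}
\textbf{Lower bound.} Query before every arrival, and accept a record if the
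last response was $1$. Only $x^1$ can be accepted, and it is accepted whenever
$x^2$ precedes it.

\textbf{Optimality.} Pair the orders by exchanging $x^1$ and $x^2$. Paired
orders look alike, responses included, up to the decision on the earlier of
these two elements. A deterministic algorithm thus wins on at most one order of
each pair.
\end{proof}

\section{Matroid Secretary Problems}

Now $E$ is the ground set of a known matroid. We need only the standard facts
about the greedy algorithm (see~\cite{Oxley}). When it scans a sequence, it
keeps an independent set, consisting of the elements not spanned by their
predecessors. When it scans $X\subseteq E$ by decreasing weight, it returns the
maximum-weight base $\OPT(X)$ of $X$. Thus, for $x\in X$,
\begin{equation}\label{eq:greedy}
x\in\OPT(X)\iff x\notin\spa\{z\in X:w(z)>w(x)\}.
\end{equation}

\subsection{Ordinal queries and rivals}

Let $X$ be the set of elements seen so far. A \emph{simple query} returns
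$\{x\notin X:x\in\OPT(X+x)\}$. A \emph{complete query} returns, for every
$x\notin X$, its \emph{bucket}
\[
\beta_X(x):=|\{z\in\OPT(X):w(z)>w(x)\}|.
\]
Unlike counts, these responses name elements. In rank one the names are useless.

\begin{lemma}\label{lem:names}
Each upper bound in Table~\ref{tab:single} holds for matroids with the same
arrival model and the same number of simple or complete queries.
\end{lemma}

\begin{proof}
On a uniform matroid of rank one, either query amounts to naming the unseen
elements heavier than all seen ones. A single-choice algorithm can run a matroid
algorithm, with the same guarantee, on uniformly random names drawn only when
needed. The heaviest weights seen at the earlier queries divide the unseen
candidates into weight intervals. We maintain the set of names of each interval,
within which the assignment remains uniform. An arriving candidate, whose
interval is found by comparisons, takes a uniform name from that set. To answer
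a query, we obtain the count $r$ and return a uniform $r$-subset of the names of
the top interval.
\end{proof}

This proves every upper bound in Table~\ref{tab:matroid}. In AO, accepting a
uniformly random element, unless it is a loop, attains $1/n$. The other lower
bounds follow from the three theorems below. The two on complete queries rest on
the following notion.

\begin{definition}[Rival]
For $y\in\OPT(E)$, let $F_y:=\spa\{x\in E:w(x)>w(y)\}$. A \emph{rival} of $y$ is
an element outside $F_y$ other than $y$.
\end{definition}

Rivals are lighter than $y$. By~\eqref{eq:greedy} we have $y\notin F_y$, so
\emph{a subset of $E-y$ that contains no rival does not span $y$}.

\begin{lemma}\label{lem:rival}
Let $X\subseteq E-y$, and let $x\notin X$ be a rival of $y$. Then
$\beta_X(x)\ge\beta_X(y)$, with strict inequality if $X$ contains a rival
heavier than $x$.
\end{lemma}

\begin{proof}
The weak inequality holds because $x$ is lighter than $y$. For the strict one,
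let $z$ be the heaviest rival in $X$. All heavier elements of $X$ lie in $F_y$
and $z$ does not, so $z\in\OPT(X)$ by~\eqref{eq:greedy}. Since
$w(y)>w(z)>w(x)$, it is counted by $\beta_X(x)$ but not by $\beta_X(y)$.
\end{proof}

\subsection{Sample-Based Online Adversarial Order with One Simple Query}

For a non-loop $x\notin X$, let $\theta_X(x)$ be the weight at which a scan of
$X$ by decreasing weight first spans $x$, or $0$ if it never does. For
$\lambda\ge0$,
\begin{equation}\label{eq:theta}
x\in\spa\{z\in X:w(z)>\lambda\}\iff\theta_X(x)>\lambda.
\end{equation}
By~\eqref{eq:greedy}, a simple query returns exactly the non-loops $x\notin X$
with $w(x)>\theta_X(x)$.

\begin{algorithm}[H]
sample a set $S$ of size $s\sim\Bin(n,1/2)$ and make a simple query\;
run greedy on the returned elements, in nonincreasing order of $\theta_S$\;
accept the elements that greedy keeps, whenever they arrive\;
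\caption{Greedy by Thresholds}\label{alg:simple}
\end{algorithm}

Sorting by $\theta_S$ compares only sampled weights, so the algorithm is ordinal.

\begin{theorem}
In SBOnAO with one simple query, Algorithm~\ref{alg:simple} accepts each
$y\in\OPT(E)$ with probability at least $1/4$.
\end{theorem}

\begin{proof}
Condition on $y\notin S$, which has probability $1/2$, and let
$T:=E\setminus(S+y)$. By~\eqref{eq:greedy}, the query returns $y$. Every $x$
scanned before $y$ lies in $T$ and satisfies $w(x)>\theta_S(x)\ge\theta_S(y)$.
By~\eqref{eq:theta}, greedy keeps $y$ if $\theta_T(y)\le\theta_S(y)$. Since
$(S,T)$ and $(T,S)$ have the same law, this has probability at least $1/2$.
\end{proof}

\subsection{Sample-Based Online Adversarial Order with One Complete Query}

\begin{algorithm}[H]
sample a set $S$ of size $s\sim\Bin(n,p)$, where $p=1/e$, and make a complete
query\;
run greedy on $E\setminus S$ by increasing bucket, breaking ties uniformly at
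random\;
accept the elements that greedy keeps, whenever they arrive\;
\caption{Greedy by Buckets}\label{alg:bucket}
\end{algorithm}

\begin{theorem}
In SBOnAO with one complete query, Algorithm~\ref{alg:bucket} accepts each
$y\in\OPT(E)$ with probability at least $1/e$. This is optimal even with
unlimited complete queries.
\end{theorem}

\begin{proof}
\textbf{Lower bound.} Generate the randomness from independent uniform labels
$t(x)\in[0,1]$: let $S=\{x:t(x)<p\}$, and break ties by increasing label.
Condition on $t(y)=t>p$ and on the set $D$ of rivals with label below $t$. Their
labels are uniform on $[0,t)$. So with probability at least $p/t$, either $D$ is
empty or its heaviest member lies in $S$.

In that case every unsampled rival $x$ is scanned after $y$, by
Lemma~\ref{lem:rival}. Indeed, if $x\in D$, then its bucket is later than that
of $y$. If $x\notin D$, then its bucket is no earlier and its label is larger.
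So no rival precedes $y$, and greedy keeps $y$. Therefore
\[
\PP[y\text{ is accepted}]\ \ge\ \int_p^1\frac pt\,dt\ =\ p\ln\frac1p\ =\ \frac1e .
\]

\textbf{Optimality.} Combine Theorem~\ref{theo:on} with Lemma~\ref{lem:names}.
\end{proof}

\subsection{Random Order with Unlimited Complete Queries}

\begin{algorithm}[H]
before each arrival, make a complete query for the set $X$ seen so far\;
when $x$ arrives, let
$U(x):=\{z\in X:w(z)>w(x)\}\cup\{z\notin X+x:\beta_X(z)\le\beta_X(x)\}$\;
accept $x$ if $x\notin\spa U(x)$\;
\caption{Accept When Certain}\label{alg:certain}
\end{algorithm}

\begin{theorem}
In RO with unlimited complete queries, Algorithm~\ref{alg:certain} returns an
independent set that contains each $y\in\OPT(E)$ with probability at least
$1/2$. This is optimal.
\end{theorem}

\begin{proof}
\textbf{Lower bound.} The set $U(x)$ contains every element heavier than $x$.
By~\eqref{eq:greedy}, only elements of $\OPT(E)$ are accepted, so the output is
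independent.

With probability at least $1/2$, either $y$ has no rival or its heaviest rival
arrives before it. In that case $U(y)$ contains no rival: the seen rivals are
lighter than $y$, and the unseen ones lie in later buckets by
Lemma~\ref{lem:rival}. Hence $y$ is accepted.

\textbf{Optimality.} Combine Theorem~\ref{theo:half} with
Lemma~\ref{lem:names}.
\end{proof}

This completes the proof of Theorem~\ref{theo:main}.

\end{document}
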